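\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inn}{\operatorname{int}}

\begin{document}

\title[Cutting surfaces in cylinders]
{Cutting surfaces in cylinders and periodic points for maps with several expansive directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pireddu and Zanolin proved that a map which stretches the paths joining two opposite faces of a cube has a fixed point. We determine how far this theorem extends, both in the number $k$ of expansive directions and in the shape of the contractive factor. Let $M$ be a compact connected polyhedron with more than one point. Every map which stretches the $k$-discs crossing $M\times[-1,1]^k$ has a fixed point if and only if either $k=1$ and the suspension of $M$ has the fixed point property, or $k\ge3$ and $M$ is rationally acyclic. For $k=2$ there are horseshoes without periodic points, already on the three-dimensional cube. The theorem is restored if surfaces of all genera are stretched, and no bound on the genus suffices. We also obtain a sharp form of the intersection theorem for cutting surfaces.
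\end{abstract}

\maketitle

\noindent{\small 2020 AMS subject classification: 54H25, 55M20, 37B10, 37C25.}\\
{\small Keywords and phrases: cutting surfaces, stretching along the paths, fixed point property, periodic points, topological horseshoes.}

\section{Introduction}\label{sec-1}

In Smale's horseshoe a simple picture, a rectangle stretched and laid back across itself, forces symbolic dynamics and infinitely many periodic orbits. Much work has gone into keeping these conclusions without hyperbolicity. One way is to replace the picture by an algebraic invariant. The covering relations of Zgliczy\'nski and Gidea \cite{ZgGi}, for instance, allow any number of expansive directions and produce periodic points when a certain degree is nonzero. Another way is to keep a purely geometric hypothesis. Kennedy and Yorke \cite{KeYo} ask that every continuum joining two given sets contain subcontinua whose images join them again. They obtain symbolic dynamics in very general spaces, but periodic points may be absent.

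The method of stretching along the paths, due to Papini and Zanolin \cite{PaZa04}, obtains periodic points in the plane from a geometric hypothesis of this second kind. Pireddu and Zanolin \cite{PiZa07} carried it to the $N$-dimensional cube by means of two results. The first \cite[Theorem 3.2]{PiZa07} says that $N$ compact sets, each cutting the arcs between a different pair of opposite faces, have a common point. The second \cite[Theorem 5.1]{PiZa07} concerns a map $\psi$ which is continuous on a compact subset $K$ of the cube. If every path joining two given opposite faces has a sub-path in $K$ whose image joins those faces within the cube, then $\psi$ has a fixed point in $K$. See \cite{PaZa07} for a closely related result and \cite{Pa,Pi} for surveys.

The most general version of the second result known to us is due to Feltrin \cite{Fe}. He proved it for cylinders $M\times[-1,1]$ over an absolute retract $M$, and observed that it fails when $M$ is a circle. Several expansive directions have been treated in \cite{Ka,PiZa05,PiZa07,ZgGi}. As far as we know, the available fixed point theorems of that kind either prescribe the expansion coordinate by coordinate or assume a degree condition.

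This paper answers two questions. For which bases $M$ is the theorem true? Does it remain true when paths are replaced by $k$-dimensional discs? We say that a map stretches along the discs if each singular $k$-disc crossing $M\times[-1,1]^k$ has a portion whose image is again a crossing (Definition \ref{def-str}). The portion may depend on the disc in an arbitrary way. For a compact connected polyhedron $M$ with more than one point, our main result (Theorem \ref{th-main}) is the following classification.
\begin{center}
\begin{tabular}{c|l}
 & every map stretching along the discs has a fixed point\\ \hline
$k=1$ & if and only if the suspension of $M$ has the fixed point property\\
$k=2$ & for no $M$\\
$k\ge3$ & if and only if $M$ is rationally acyclic
\end{tabular}
\end{center}
In particular, on the $N$-cube the theorem of Pireddu and Zanolin holds with $k<N$ expansive directions exactly when $k\ne2$. For $k=2$ we construct horseshoes with no periodic point at all, which stretch every surface up to any prescribed genus. If surfaces of all genera are stretched, then $k=2$ behaves like $k\geq3$.

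The first two rows hold for all nondegenerate Peano continua. The first contains Feltrin's theorem and also covers bases which are not acyclic, such as $\mathbb{CP}^2$. In the last row, sufficiency is proved for all compact ANRs and necessity only for polyhedra.

The main step is to show that, for $k\neq2$, the geometric hypothesis forces an algebraic one: $K$ contains a single open set on which the expansive part of the map has nonzero degree. From there on, the fixed point comes from a standard index argument, in the spirit of \cite{ZgGi}. The step itself adapts the classical cancellation of points of opposite sign, which goes back to Hopf and Whitney.

Section \ref{sec-2} contains this degree criterion. Section \ref{sec-3} treats cutting surfaces and the case $k=1$, and Section \ref{sec-4} the case $k\ge2$. Section \ref{sec-5} gives the consequences for periodic points and chaotic dynamics.

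\medskip
We close the introduction with some notation. All maps are continuous. Throughout, $M$ is a Peano continuum, that is, a nonempty compact, connected and locally connected metric space. Connected open subsets of such a space are arcwise connected. We call $M$ \emph{rationally acyclic} if it has the rational homology of a point. On $\R^k$ we use the maximum norm $|\cdot|$, and we set
\[
D:=[-1,1]^k,\qquad X:=M\times D,\qquad X^-:=M\times\partial D .
\]
Points of $X$ are written $z=(x,t)$, and $\pi(x,t):=t$. A map into $X$ is written $\psi=(\psi_0,\psi_1)$, with $\psi_1=\pi\psi$. The $k$-fold suspension $\Sigma^kM$ is obtained from $X$ by collapsing each set $M\times\{t\}$, $t\in\partial D$, to a point. The class of $(x,t)$ is denoted by $[x,t]$, and $\Sigma M:=\Sigma^1M$. For the degree, the fixed point index and the Lefschetz theorem on compact ANRs we refer to \cite{GrDu}. All the results transfer to homeomorphic copies of $(X,X^-)$, such as the oriented rectangles of \cite{PiZa07}.

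\section{Topological lemmas}\label{sec-2}

We first introduce the objects which replace paths.

\begin{definition}\label{def-cr}
Let $\Omega$ be a relatively compact open subset of an oriented $k$-manifold without boundary. A map $\gamma:\overline\Omega\to X$ is a \emph{crossing} if
\[
\gamma(\partial\Omega)\subseteq X^-\quad\text{and}\quad \deg\gamma:=\deg(\pi\gamma,\Omega,0)\ne0 .
\]
It is a \emph{crossing disc} if $\Omega=\inn D$.
\end{definition}

\begin{definition}\label{def-str}
Let $K\subseteq X$ be compact and let $\psi:K\to X$. The pair $(K,\psi)$ \emph{stretches} a crossing $\gamma:\overline\Omega\to X$ if there is an open set $\Omega'\subseteq\Omega$ such that $\gamma(\overline{\Omega'})\subseteq K$ and $\psi\gamma|_{\overline{\Omega'}}$ is a crossing. It \emph{stretches along the discs} if it stretches every crossing disc, and \emph{along the manifolds} if it stretches every crossing.
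\end{definition}

\begin{remark}
For $k=1$ a crossing disc is a path joining the two sides $M\times\{\pm1\}$, and $\Omega'$ can be replaced by one of its components. Stretching along the discs is then the stretching along the paths of \cite[Definition 5.2]{PiZa07}. There $\psi(K)\subseteq X$ is not required, but one may replace $K$ by $K\cap\psi^{-1}(X)$. For every $k$, the conditions in Definition \ref{def-str} involve only $K$ and $\psi_1$.\hfill$\lhd$
\end{remark}

In the rest of this section we fix a pair $(K,\psi)$ and consider the compact set
\[
G:=\{z\in K:\ |\psi_1(z)|=1\}.
\]
The components of $X\setminus G$ are open and arcwise connected.

\begin{definition}
A component $V$ of $X\setminus G$ is a \emph{block} if $V\subseteq K\setminus X^-$.
\end{definition}

For a block we have $\overline V\subseteq K$, $|\psi_1|<1$ on $V$, and $|\psi_1|=1$ on $\overline V\setminus V$.

\begin{lemma}\label{lem-deg}
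For each block $V$ there is an integer $d(V)$, its \emph{degree}, such that
\begin{equation}\label{eq-deg}
\deg(\psi_1\gamma,\gamma^{-1}(V),0)=d(V)\deg\gamma
\end{equation}
for every crossing $\gamma$. If $d(V)\neq0$, then $(\overline V,\psi)$ stretches along the manifolds.
\end{lemma}

\begin{proof}
Let $c:D\to D/\partial D=S^k$ be the quotient map. Define $\Theta:X\to S^k$ as $c\psi_1$ on $V$ and as the base point elsewhere. This map is continuous and sends $X^-$ to the base point. The \v Cech group $\check H^k(X,X^-;\Z)\cong\check H^0(M;\Z)\cong\Z$ is generated by $(c\pi)^*\iota$, where $\iota$ is the generator for $S^k$. Hence $\Theta^*\iota=d(V)(c\pi)^*\iota$ for some integer $d(V)$. Pulling back by $\gamma$ to $\check H^k(\overline\Omega,\partial\Omega)=H^k_c(\Omega)$ and evaluating on the fundamental class gives \eqref{eq-deg}. For the last assertion take $\Omega'=\gamma^{-1}(V)$.
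\end{proof}

We now prove the converse, starting with $k=1$. A \emph{passage} of a path $\gamma$ is a parameter interval $]a,b[$ such that $\gamma([a,b])\subseteq K$, $\gamma(]a,b[)\cap G=\emptyset$ and $\{\psi_1\gamma(a),\psi_1\gamma(b)\}=\{-1,1\}$. Distinct passages are disjoint, and by uniform continuity a path has only finitely many. A path joining the two sides is stretched exactly when it has a passage.

\begin{lemma}\label{lem-one}
Let $k=1$ and let $n$ be the least number of passages of a path from $M\times\{-1\}$ to $M\times\{1\}$. Then exactly $n$ blocks have nonzero degree, and their degrees are $\pm1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a path with $n$ passages. Consider a passage $]a,b[$, a parameter $c\in\,]a,b[$, and the component $V$ of $X\setminus G$ which contains $\gamma(c)$.

Suppose that $V$ contains a point $z\notin K$. Inserting at $c$ a loop in $V$ through $z$ destroys this passage and creates no other. Suppose that $V$ contains a point $z\in M\times\{-1\}$. Replacing the part of $\gamma$ before $c$ by a path in $V$ from $z$ to $\gamma(c)$ leaves only the passages after $b$. The case $z\in M\times\{1\}$ is symmetric. Each case contradicts minimality, so $V$ is a block.

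If two passages were mapped into the same block, we could join them by a shortcut inside that block and again lower the number of passages. So the $n$ passages lie in $n$ different blocks. Finally, for any block $V$, a component of $\gamma^{-1}(V)$ contributes $\pm1$ to the left side of \eqref{eq-deg} if it is a passage, and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem-many}
Assume that no block has nonzero degree.
\begin{itemize}
\item[$(a)$] If $k\ge3$ and $M$ is an ANR, some crossing disc is not stretched.
\item[$(b)$] If $k=2$, some crossing is not stretched.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the universal cover of $M$ in case $(a)$, and $M$ itself in case $(b)$. Let $q:\widetilde X=\widetilde M\times D\to X$ be the projection, and let $\widetilde K,\widetilde G,\widetilde X^-$ be the preimages of $K,G,X^-$. Extend $\psi_1$ to a map $X\to\R^k$ and let $F$ be its composition with $q$. Then $|F|=1$ on $\widetilde G$.

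\smallskip\noindent\emph{Step 1: degrees in the cover.}
By path lifting, $q$ maps each component $W$ of $\widetilde X\setminus\widetilde G$ onto a component $V$ of $X\setminus G$. If $V$ is not a block, then $W$ contains a point of $(\widetilde X\setminus\widetilde K)\cup\widetilde X^-$. If $V$ is a block, put
\[
d(W):=\deg\bigl(F(x,\cdot),\{t:(x,t)\in W\},0\bigr),\qquad x\in\widetilde M .
\]
This is the degree of the restriction to $\{x\}\times D$ of a map $(\widetilde X,\widetilde X^-)\to(S^k,*)$, defined like $\Theta$ above. It does not depend on $x$, since $\widetilde M$ is arcwise connected. Deck transformations permute the components over $V$ transitively, so all of them have the same $d(W)$. By additivity only finitely many of these numbers are nonzero, and their sum is $d(V)=0$. Hence $d(W)=0$.

\smallskip\noindent\emph{Step 2: pairing the zeros.}
Fix $x\in\widetilde M$ and put $\gamma_0(t):=(x,t)$. Choose a smooth map $\Phi_0:D\to\R^k$ with $|\Phi_0-F\gamma_0|<1$, for which $0$ is a regular value not attained on $\partial D$. The set $P:=\Phi_0^{-1}(0)$ is finite. Let $\varepsilon(p)=\pm1$ be the local degree at $p\in P$. Since $|F\gamma_0(p)|<1$, the point $\gamma_0(p)$ lies in a component $W_p$ of $\widetilde X\setminus\widetilde G$. Choose pairwise disjoint small closed cubes $B_p\subseteq\inn D$, centred at the points $p$, with $\gamma_0(B_p)\subseteq W_p$. Choose also $a_p\in\partial B_p$.

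If $W$ lies over a block, then $\sum_{W_p=W}\varepsilon(p)=d(W)=0$. We can thus group the points with $W_p=W$ into \emph{pairs} $\{p,p'\}$ of opposite signs. For each pair choose a path in $W$ from $\gamma_0(a_p)$ to $\gamma_0(a_{p'})$. Call the other points of $P$ \emph{single}. For each single $p$ choose a path in $W_p$ from $\gamma_0(a_p)$ to a point of $(\widetilde X\setminus\widetilde K)\cup\widetilde X^-$. We refer to all these as the \emph{chosen paths}.

We shall construct a compact oriented $k$-manifold $S$, with $S=D$ in case $(a)$, and a map $(\gamma,\Phi):S\to\widetilde X\times\R^k$. The manifold $S$ will contain a neighbourhood of $P$, and the following will hold:
\begin{itemize}
\item[(i)] $q\gamma$ is a crossing of degree $1$, with $\Omega=S\setminus\partial S$;
\item[(ii)] $|\Phi-F\gamma|<1$, $\Phi^{-1}(0)=P$, and $\Phi=\Phi_0$ near $P$;
\item[(iii)] each $p\in P$ lies in a connected set $C_p\subseteq S\setminus\gamma^{-1}(\widetilde G)$, which contains the partner of $p$ if $p$ is paired, and meets $\partial S\cup\gamma^{-1}(\widetilde X\setminus\widetilde K)$ if $p$ is single.
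\end{itemize}
Then $q\gamma$ is not stretched. Indeed, let $\Omega'\subseteq\Omega$ be open, with $\gamma(\overline{\Omega'})\subseteq\widetilde K$ and $\gamma(\partial\Omega')\subseteq\widetilde G$. If $p\in\Omega'$, then $C_p\subseteq\Omega'$, because $C_p$ misses $\partial\Omega'$. So $\Omega'$ contains no single point, and $P\cap\Omega'$ is a union of pairs. By (ii),
\[
\deg(F\gamma,\Omega',0)=\deg(\Phi,\Omega',0)=\sum_{p\in P\cap\Omega'}\varepsilon(p)=0 .
\]

\smallskip\noindent\emph{Step 3: a lifting property.}
Put
\[
E:=\{(z,w)\in\widetilde X\times\R^k:\ w\ne0,\ |w-F(z)|<1\},
\]
so that $(\gamma_0,\Phi_0)$ maps $D\setminus P$ into $E$. Let $Y$ be a compact polyhedron with $\dim Y<k$, let $Y_0$ be a subpolyhedron, and let $H:Y\to\widetilde X$. Then every lift of $H|_{Y_0}$ to $E$ extends to a lift of $H$. To see this, write the second component of the given lift as $FH+e$, and extend $e$ to $Y$ with the same bound $\max|e|<1$. As $\dim Y<k$, the zeros of $FH+e$ can be removed by an arbitrarily small perturbation supported away from $Y_0$.

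\smallskip\noindent\emph{Step 4: case $(a)$.}
Let $D^*:=D\setminus\bigcup_p\inn B_p$. To each chosen path we associate a polygonal arc in $D^*$. For a pair, the arc joins $a_p$ to $a_{p'}$. For a single point, it starts at $a_p$ and ends on $\partial D$ if the chosen path ends on $\widetilde X^-$, and in $\inn D^*$ otherwise. Since $k\geq3$, we may take the arcs pairwise disjoint and meeting $\partial D^*$ only at these endpoints. Let $A$ be their union.

The space $\widetilde X$ is simply connected and $\widetilde X^-$ is arcwise connected. So there is a homotopy $H:A\times[0,1]\to\widetilde X$ from $\gamma_0|_A$ to the chosen paths, which is stationary at the points $a_p$ and keeps $A\cap\partial D$ in $\widetilde X^-$. Since $\dim(A\times[0,1])\le2<k$, Step 3 lifts $H$ to a homotopy in $E$ which starts at $(\gamma_0,\Phi_0)|_A$ and is stationary at the points $a_p$.

We apply the homotopy extension property twice. First we extend the lifted homotopy over $\partial D$, with values in the part of $E$ over $\widetilde X^-$. Then we extend it over $D^*$, with values in $E$ and stationary on each $\partial B_p$. Both extensions start at $(\gamma_0,\Phi_0)$. Let $(\gamma,\Phi)$ be the final map on $D^*$, and $(\gamma_0,\Phi_0)$ on the cubes $B_p$. Then (i) and (ii) hold. For (iii), let $C_p$ be the arc through $a_p$ together with the cubes at its ends.

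\smallskip\noindent\emph{Step 5: case $(b)$.}
Replace each point $a_p$ by a circle. We obtain a disc with holes, which maps onto $D$ by collapsing these circles, and we pull back $(\gamma_0,\Phi_0)$ to it. By Step 3 each chosen path lifts to $E$, with the value $(\gamma_0,\Phi_0)(a_p)$ at each end corresponding to a point $a_p$.

For each pair, join the two circles by a cylinder $S^1\times[0,1]$, compatibly with the orientation. For each single point, attach such a cylinder along one end. Map every cylinder to $E$ by the projection onto $[0,1]$ followed by the lifted path. If the path of a single point ends on $\widetilde X^-$, keep the free end as a boundary circle. Otherwise collapse it to a point.

This defines $S$ and $(\gamma,\Phi)$. The map $\pi q\gamma$ is the identity on $\partial D$ and is constant on the other boundary circles, so (i) holds. Condition (ii) is clear. For (iii), let $C_p$ be the attached piece together with the preimages of the adjacent cubes.
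\end{proof}

The three lemmas give the following criterion.

\begin{theorem}\label{th-block}
Assume that $M$ is an ANR if $k\ge3$. Then $(K,\psi)$ stretches along the manifolds if and only if it has a block of nonzero degree. If $k\neq2$, these conditions are also equivalent to stretching along the discs.
\end{theorem}

\section{Fixed points in generalized cylinders}\label{sec-3}

Following \cite{PiZa07}, a compact set $S_i\subseteq X$ \emph{cuts the arcs in the $i$-th direction} if it meets every path from $\{t_i=-1\}$ to $\{t_i=1\}$. By \cite[Lemma 2.1]{PiZa07}, such a set is the zero set of a function $F_i:X\to\R$ with $F_i\le0$ on $\{t_i=-1\}$ and $F_i\ge0$ on $\{t_i=1\}$.

When $M$ is a point, condition $(b)$ below is the intersection theorem \cite[Theorem 3.2]{PiZa07}. In general it is a variant of Holszty\'nski's notion of universal map \cite{Ho}. The idea of deducing the fixed point property of cones and suspensions from such a condition is known from work of Marsh \cite{Ma}. We shall need the converse implication.

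\begin{theorem}\label{th-cut}
For a Peano continuum $M$ and $k\ge1$, the following are equivalent.
\begin{itemize}
\item[$(a)$] $\Sigma^kM$ has the fixed point property.
\item[$(b)$] If $S_i$ cuts the arcs in the $i$-th direction for $i=1,\dots,k$, and $f$ is a map from a neighbourhood of $S:=\bigcap_iS_i$ to $M$, then there is $(x,t)\in S$ with $f(x,t)=x$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume $(a)$, and let $F=(F_1,\dots,F_k)$ be as above. Let $r:\R^k\to D$ and $r':\R^k\to2D$ be the coordinatewise retractions. On $M\times2D$ define
\[
F^*(x,t):=\min\{1,2-|t|\}\,F(x,r(t))+t-r(t).
\]
If $|t_i|>1$, then $F^*_i(x,t)$ is nonzero and has the sign of $t_i$. Hence the zero set of $F^*$ is $S$. For $|t|=2$, the vector $F^*(x,t)$ is independent of $x$ and has norm $1$.

Choose $\delta\in\,]0,1[$ so small that $f(x,r(t))$ is defined wherever $|F^*(x,t)|\le\delta$. Put
\[
T(x,t):=r'\bigl(t-4\delta^{-1}F^*(x,t)\bigr),\qquad g[x,t]:=[f(x,r(t)),T(x,t)],
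\]
where we regard $\Sigma^kM$ as a quotient of $M\times2D$. Where $|F^*|\ge\delta$ we have $|T|=2$, so the first entry of $g$ is not needed there. Thus $g$ is a well defined continuous self-map of $\Sigma^kM$.

Let $[x,t]$ be a fixed point, so that $T(x,t)=t$. If $t_i=2$, then $F_i^*>0$ and $T_i<2$, which is impossible. The case $t_i=-2$ is excluded in the same way. So $|t|<2$, and therefore $F^*(x,t)=0$ and $f(x,t)=x$.

Conversely, assume $(b)$ and suppose that $g:\Sigma^kM\to\Sigma^kM$ has no fixed point. Write $g[x,t]=[g_0(x,t),g_1(x,t)]$. Here $g_1:X\to D$ is continuous, and $g_0$ is defined and continuous on the open set $\{|g_1|<1\}$. The set $S_i$ on which the $i$-th coordinates of $t$ and $g_1(x,t)$ agree cuts the arcs in the $i$-th direction. A point of $S$ with $|t|=1$ would give a fixed point of $g$, so $S\subseteq\{|g_1|<1\}$. Now $(b)$, applied to $f=g_0$, gives a fixed point of $g$, a contradiction.
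\end{proof}

\begin{theorem}\label{th-one}
Let $k=1$ and let $M$ be a Peano continuum. Every pair $(K,\psi)$ which stretches along the paths has a fixed point if and only if $\Sigma M$ has the fixed point property.
\end{theorem}

\begin{proof}
Suppose that $\Sigma M$ has the fixed point property and that $(K,\psi)$ stretches along the paths. By Lemma \ref{lem-one} there is a block $V$ with $d(V)\neq0$. For $0<\lambda<1$ the compact set
\[
S_\lambda:=\{(x,t)\in\overline V:\ \psi_1(x,t)=\lambda t\}
\]
lies in $V$. By \eqref{eq-deg}, every path joining the two sides has a passage in $V$, and $\psi_1-\lambda t$ changes sign along it. So $S_\lambda$ cuts the arcs. Theorem \ref{th-cut}, applied to $f=\psi_0|_V$, gives $(x,t)\in V$ with $\psi(x,t)=(x,\lambda t)$. Letting $\lambda\to1$, we obtain a fixed point in $\overline V\subseteq K$.

Conversely, let $g=[g_0,g_1]$ be a fixed point free self-map of $\Sigma M$, and put $F(x,t):=t-g_1(x,t)$. Since the poles are not fixed, $F<0$ for $t=-1$ and $F>0$ for $t=1$. On $F^{-1}(0)$ the map $g_0$ is defined and $g_0(x,t)\neq x$. For small $\delta>0$ the same is true on $K:=\{|F|\le\delta\}$, and $K\cap X^-=\emptyset$. Then $\psi:=(g_0,F/\delta)$ stretches along the paths and has no fixed point.
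\end{proof}

\begin{example}
If $M$ is a rationally acyclic compact ANR, then so is $\Sigma^kM$, and both theorems apply by the Lefschetz theorem. They also apply to $M=\mathbb{CP}^{2n}$, by a classical argument (compare \cite{Fa}). If $y$ generates $H^2(M;\Z/2)$, then $Sq^2y^{2j-1}=y^{2j}$. So a self-map of $\Sigma^kM$ acts by the same scalar on the suspensions of $y^{2j-1}$ and $y^{2j}$, for $1\le j\le n$, and its Lefschetz number is odd.\hfill$\lhd$
\end{example}

\begin{remark}
Feltrin's theorem \cite{Fe} allows a noncompact absolute retract $A$ as base and a compact map $\phi$ defined on a closed set. It follows from Theorem \ref{th-one} with $M$ the Hilbert cube. Take a compact set $C\subseteq A$ which contains the values of $\phi_0$ and an embedding $j:C\to M$, and extend $j^{-1}$ to a map $r:M\to A$. The map $(j\times\mathrm{id})\,\phi\,(r\times\mathrm{id})$ stretches along the paths, and $r\times\mathrm{id}$ sends its fixed points to fixed points of $\phi$.\hfill$\lhd$
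\end{remark}

\section{Fixed points for maps with several expansive directions}\label{sec-4}

Let $\widehat X\cong X/X^-$ be the one-point compactification of $M\times\R^k$. It is the $k$-fold reduced suspension of $M_+$, the union of $M$ and an isolated base point. Thus $\widetilde H_j(\widehat X;\Q)\cong H_{j-k}(M;\Q)$. Write $S^k=\R^k\cup\{\infty\}$, let $\hat\pi:\widehat X\to S^k$ be the projection, and let $i:S^k\to\widehat X$ be the inclusion of a fibre. A self-map $g$ of $\widehat X$ acts on $H_k(\widehat X;\Q)\cong\Q$ as multiplication by $\deg(\hat\pi gi)$. We denote its Lefschetz number by $L(g)$.

\begin{theorem}\label{th-acyc}
Let $M$ be a rationally acyclic compact ANR. Assume that $(K,\psi)$ stretches along the discs if $k\neq2$, and along the manifolds if $k=2$. Then $\psi$ has a fixed point in $K$.
\end{theorem}

\begin{proof}
By Theorem \ref{th-block} there is a block $V$ with $d(V)\ne0$. For $0<\lambda<1$, let $\rho:\inn D\to\R^k$ be a radial homeomorphism which is the identity on $\lambda D$. Define $g:\widehat X\to\widehat X$ as $(\psi_0,\rho\psi_1)$ on $V$ and as $\infty$ elsewhere. This is a continuous self-map of a compact ANR with the rational homology of $S^k$, and
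\[
L(g)=1+(-1)^kd(V)\ne1 .
\]
Since $g$ is constant near $\infty$, that fixed point has index $1$. So $g$ has another fixed point $(x,t)$, which must lie in $V$. It satisfies $\psi(x,t)=(x,\rho^{-1}(t))$, and $|\rho^{-1}(t)-t|\le1-\lambda$ because $t\in D$. Letting $\lambda\to1$ gives a fixed point of $\psi$ in $\overline V$.
\end{proof}

For the converse we use three published results.
\begin{itemize}
\item[(F1)] The rational Hurewicz map of a simply connected suspension is onto in positive degrees \cite[Theorem 24.5]{FHT}.
\item[(F2)] If $Y$ is a finite complex and $n$ is odd, every class in $H^n(Y;\Q)$ has a nonzero multiple which is induced by a map $Y\to S^n$ \cite{Se}.
\item[(F3)] Let $Y$ be a compact connected polyhedron which has no local cut point and is not a surface. Every self-map of $Y$ is homotopic to one whose number of fixed points is the Nielsen number \cite{Ji}. In particular, if $Y$ is simply connected, a map with Lefschetz number $0$ is homotopic to a fixed point free map.
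\end{itemize}

\begin{theorem}\label{th-nec}
Let $k\ge2$ and let $M$ be a compact connected polyhedron which is not rationally acyclic. Then some pair $(K,\psi)$ stretches along the manifolds and has no fixed point.
\end{theorem}

\begin{proof}
The polyhedron $\widehat X$ has dimension at least $3$. It is simply connected, being the suspension of a connected complex $Y$. It has no local cut point, because $k\ge2$ and the link $M\times S^{k-1}$ of $\infty$ is connected.

Choose $n>k$ with $H_n(\widehat X;\Q)\ne0$. There is a map $\varphi:\widehat X\to S^n$ which is nonzero on rational $H_n$. For odd $n$ this is (F2). For even $n$, apply (F2) to $Y$ in degree $n-1$ and suspend. By (F1) there is $\sigma:S^n\to\widehat X$ with $\ell:=\deg(\varphi\sigma)\neq0$.

Pointed homotopy classes of self-maps of a suspension can be added, and the induced maps on reduced homology add as well. For $e\in\Z$, the class $e\,[i\hat\pi]+[\sigma\varphi]$ acts on $H_k$ as multiplication by $e$ and has Lefschetz number $1+(-1)^ke+(-1)^n\ell$. Choose $e$ so that this number vanishes. By (F3) we obtain a fixed point free map $g:\widehat X\to\widehat X$ with
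\begin{equation}\label{eq-L}
L(\hat\pi gi)=1+(-1)^ke=-(-1)^n\ell\ne0 .
\end{equation}

On the open set $O:=\{z\in M\times\R^k:g(z)\ne\infty\}$ write $g=(g_0,g_1)$, and put $F(x,t):=t-g_1(x,t)$. At a finite boundary point of $O$, the map $g_1$ tends to infinity. Near $\infty$ it is bounded, since $g(\infty)\ne\infty$. Hence the sets $\{|F|\le\delta\}$ are compact subsets of $O$.

After conjugating $g$ by a homothety of $\R^k$, we may assume that $F^{-1}(0)\subseteq M\times\inn D$. On $F^{-1}(0)$ we have $g_0(x,t)\neq x$. For small $\delta>0$, both properties hold for $K:=\{|F|\le\delta\}$. So $\psi:=(g_0,F/\delta):K\to X$ has no fixed point.

The open set $\{|F|<\delta\}$ is a union of blocks. The sum of their degrees is the degree of $F\circ i$ at $0$, which is the total fixed point index of $\hat\pi gi:S^k\to S^k$. It is nonzero by \eqref{eq-L}. So some block has nonzero degree, and Lemma \ref{lem-deg} applies.
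\end{proof}

We turn to the exceptional case $k=2$. We say that a crossing has \emph{genus at most} $h$ if $\Omega$ is an open subset of a closed connected oriented surface of genus at most $h$. Crossing discs have genus at most $0$.

\begin{theorem}\label{th-two}
Let $k=2$, let $M$ be a Peano continuum with more than one point, and let $h\ge0$ and $m\ge1$ be integers. There are pairwise disjoint compact sets $K_0,\dots,K_{m-1}\subseteq X$ and a map $\psi:\bigcup_jK_j\to X$ such that each $(K_j,\psi)$ stretches every crossing of genus at most $h$, while $\psi$ has no periodic point.
\end{theorem}

\begin{proof}
\emph{Step 1: a model on the cube.} Let $M=[-1,1]$ and $\delta=1/8$. Define
\[
p_1:=x+6t_1^2-\tfrac12,\qquad p_2:=-x+6t_2^2-\tfrac12,
\]
\[
F_1:=(p_1,t_2),\qquad F_2:=(p_2,t_1).
\]
The zero sets of $F_1$ and $F_2$ are two clasped hooks, attached to the faces $x=-1$ and $x=1$ respectively. Put $L_j:=\{|F_j|\le\delta\}$ and
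\[
H_1:=\{p_1\ge-\delta,\ |t_2|\le\delta\}\supseteq L_1,\qquad
H_2:=\{p_2\ge-\delta,\ |t_1|\le\delta\}\supseteq L_2 .
\]
At a common point of $H_1$ and $H_2$ we would have $-2\delta\le p_1+p_2\le12\delta^2-1$, which is false. So $H_1\cap H_2=\emptyset$. Moreover,
\begin{equation}\label{eq-side}
\text{on }X^-:\qquad |t_2|\le\delta\Rightarrow p_1>\delta,\qquad |t_1|\le\delta\Rightarrow p_2>\delta .
\end{equation}
In particular $L_j\cap X^-=\emptyset$. Since $x\le5/8$ on $L_1$ and $x\ge-5/8$ on $L_2$, the formulas
\[
\psi:=\bigl(x+\tfrac14,\ 8F_1\bigr)\ \text{ on }L_1,\qquad
\psi:=\bigl(x-\tfrac{\sqrt2}{8},\ 8F_2\bigr)\ \text{ on }L_2
\]
define a map $L_1\cup L_2\to X$. It has no periodic point, because the two increments of $x$ are rationally independent.

\smallskip\noindent\emph{Step 2: the model stretches all crossings of genus $0$.}
Suppose that $\gamma:\overline\Omega\to X$, with $\Omega\subseteq S^2$, is a crossing which is not stretched. Then $F_j\gamma$ has degree zero on every component of $\Omega_j:=\{|F_j\gamma|<\delta\}$. Only finitely many components contain zeros. By Hopf's theorem, the zeros of a map of degree zero on a connected open set can be removed by a change inside that set. After doing so and pushing radially away from the origin, we obtain maps
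\[
F_j':\overline\Omega\to R:=\{w\in\R^2:|w|\ge\delta\},\qquad F_j'=F_j\gamma\ \text{ outside }\Omega_j .
\]

Let $\eta:\R\to[0,1]$ be $0$ on $]-\infty,-\delta]$, $1$ on $[\delta,\infty[$, and affine in between. Define $\kappa:R\to\R/\Z$ by
\[
\kappa(p,s):=\eta(s)\bmod1\ \text{ if }p\ge\delta,\qquad \kappa(p,s):=0\ \text{ if }p<\delta .
\]
This map is continuous on $R$, and it vanishes unless $p\geq\delta$ and $|s|<\delta$. Hence $\kappa F_j'$ vanishes outside $\gamma^{-1}(H_j)$. Since $H_1$ and $H_2$ are disjoint, the map
\[
\Theta:=(\kappa F_2',\kappa F_1'):\overline\Omega\to\mathbb T^2=\R^2/\Z^2
\]
omits the point $c=(\frac12,\frac12)$.

Let $\Lambda:=(\eta\times\eta)\pi\gamma:\overline\Omega\to[0,1]^2$. Then $\deg(\Lambda,\Omega,c)=\deg\gamma$, and by \eqref{eq-side} we have $\Theta=\Lambda\bmod\Z^2$ on $\partial\Omega$. Extend $\Lambda$ to a map $S^2\to[0,1]^2$. The total degree of the extension at $c$ is zero, so
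\[
\deg(\Lambda,S^2\setminus\overline\Omega,c)=-\deg\gamma .
\]
Now extend $\Theta$ to $S^2$ by setting $\Theta:=\Lambda\bmod\Z^2$ outside $\overline\Omega$. Computing at $c$, we find that $\Theta:S^2\to\mathbb T^2$ has degree $-\deg\gamma\ne0$. This is impossible, since $\pi_2(\mathbb T^2)=0$.

\smallskip\noindent\emph{Step 3: arbitrary $h$ and $m$.}
Choose $m(h+1)$ pairwise disjoint closed squares $Q\subseteq\inn D$. Identify each column $[-1,1]\times Q$ with $X$ by rescaling $Q$ onto $D$. This gives a copy of $L_1\cup L_2$ in each column, which the model maps into $X$. Divide the columns into $m$ groups of $h+1$, and let $K_j$ be the union of the copies in the $j$-th group. The increments of $x$ are unchanged, so there is still no periodic point.

Let $\gamma$ be a crossing of genus at most $h$. The preimages of the columns of one group are $h+1$ disjoint compact sets, and they have disjoint neighbourhoods which are compact subsurfaces. A surface of genus at most $h$ does not contain $h+1$ disjoint subsurfaces of positive genus. So one of these neighbourhoods embeds in $S^2$. For the corresponding square $Q$, the restriction of $\gamma$ to the closure of $(\pi\gamma)^{-1}(\inn Q)$ is a crossing of that column, of degree $\deg\gamma$ and genus $0$. By Step 2 it is stretched.

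\smallskip\noindent\emph{Step 4: arbitrary $M$.}
The space $M$ contains an arc, which we identify with $[-1,1]$. By Tietze's theorem there is a retraction $r$ onto it. Replace $K_j$ by $(r\times\mathrm{id})^{-1}(K_j)$ and $\psi$ by $\psi\circ(r\times\mathrm{id})$. Since $r\times\mathrm{id}$ sends crossings to crossings, the stretching is preserved. A periodic point of the new map would lie in $[-1,1]\times D$ and be periodic for the old one.
\end{proof}

\begin{remark}
Injectivity does not restore the fixed point theorem. In Step 1, replace the first component of $\psi$ by $\frac34+\frac18t_1$ on $L_1$ and by $-\frac34+\frac18t_2$ on $L_2$. The result is a smooth embedding of $L_1\cup L_2$ into the cube. It still stretches along the discs, and $\psi(L_j)\cap L_j=\emptyset$ for $j=1,2$.\hfill$\lhd$
\end{remark}

Theorems \ref{th-one}, \ref{th-acyc}, \ref{th-nec} and \ref{th-two} together give our main result.

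\begin{theorem}\label{th-main}
Let $M$ be a compact connected polyhedron with more than one point, and let $X=M\times[-1,1]^k$. Every pair $(K,\psi)$ which stretches along the discs has a fixed point if and only if one of the following holds:
\begin{itemize}
\item[$(a)$] $k=1$ and $\Sigma M$ has the fixed point property;
\item[$(b)$] $k\ge3$ and $M$ is rationally acyclic.
\end{itemize}
For $k=2$, every pair which stretches along the manifolds has a fixed point if and only if $M$ is rationally acyclic. This statement becomes false if the genus of the crossings is bounded.
\end{theorem}

\section{Periodic points and chaotic dynamics for maps which expand the discs}\label{sec-5}

We use the notion of chaos in \cite[Definition 5.3]{PiZa07}. A map $\psi$ \emph{induces chaotic dynamics on $m$ symbols} relative to pairwise disjoint compact sets $K_0,\dots,K_{m-1}$ if, for every $(s_j)\in\{0,\dots,m-1\}^{\Z}$, there are points $w_j\in K_{s_j}$ with $\psi(w_j)=w_{j+1}$ for all $j\in\Z$, and $(w_j)$ can be taken $n$-periodic whenever $(s_j)$ is. The next theorem extends the conclusions on chaos and on dimension in \cite[Theorem 5.3]{PiZa07}.

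\begin{theorem}\label{th-chaos}
Assume that $k=1$ and $\Sigma M$ has the fixed point property, or that $k\ge2$ and $M$ is a rationally acyclic compact ANR. Let $K_0,\dots,K_{m-1}$, with $m\geq2$, be pairwise disjoint compact sets. Suppose that each $(K_j,\psi)$ stretches along the discs if $k\neq2$, and along the manifolds if $k=2$. Then:
\begin{itemize}
\item[$(a)$] $\psi$ induces chaotic dynamics on $m$ symbols relative to these sets;
\item[$(b)$] if $M=[-1,1]^{N-k}$ with $N>k$, then for each sequence $s=(s_j)_{j\ge0}$ the compact set
\[
\Lambda_s:=\{z:\psi^j(z)\in K_{s_j}\text{ for all }j\ge0\}
\]
has dimension at least $N-k$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th-block}, each $(K_j,\psi)$ stretches along the manifolds. This property passes to compositions, directly from the definition. So $\psi^n$ stretches along the manifolds on the compact set
\[
K_{s,n}:=\{z:\psi^j(z)\in K_{s_j}\text{ for }0\le j<n\}.
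\]
By Theorem \ref{th-one} or Theorem \ref{th-acyc}, it has a fixed point there. This realizes every periodic sequence. An arbitrary two-sided sequence is a pointwise limit of periodic ones, and a diagonal argument on the corresponding orbits proves $(a)$.

For $(b)$, let $f:\Lambda_s\to M$ be any map, and extend it to $X$. The pair $(K_{s,n},(f,\pi\psi^n))$ also stretches along the manifolds, so $K_{s,n}$ contains a point with $f(x,t)=x$. Letting $n\to\infty$, we find such a point in $\Lambda_s$. Suppose that $\dim\Lambda_s<N-k$. Then the projection $\Lambda_s\cap(\partial M\times D)\to\partial M$ extends to a map $f':\Lambda_s\to\partial M$ \cite[Chapter VI]{HuWa}. The equation $-f'(x,t)=x$ has no solution, a contradiction.
\end{proof}

For $k=2$, discs cannot replace manifolds in Theorem \ref{th-chaos}. The stretching of all crossings of genus at most $h$ also passes to compositions. So the map of Theorem \ref{th-two} realizes every forward itinerary on $m$ symbols, although it has no periodic point.

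Finally, when $k=1$ the sets $K_j$ need not be given in advance. It is enough to count sub-paths, in the same way as Kennedy and Yorke \cite{KeYo} count subcontinua.

\begin{corollary}
Let $k=1$, let $\Sigma M$ have the fixed point property, and let $K\cap X^-=\emptyset$. Suppose that every path joining the two sides has $m\ge2$ non-overlapping sub-paths in $K$ whose images under $\psi$ join the two sides. Then $\psi$ induces chaotic dynamics on $m$ symbols.
\end{corollary}

\begin{proof}
Every path joining the two sides has at least $m$ passages. By Lemma \ref{lem-one} there are distinct blocks $V_0,\dots,V_{m-1}$ of nonzero degree, and each $(\overline{V_j},\psi)$ stretches along the manifolds. The proof of Theorem \ref{th-chaos}$(a)$ does not use disjointness, so it provides the required orbits through the sets $\overline{V_j}$. These orbits lie in the compact sets $K_j:=\overline{V_j}\cap\psi^{-1}(K)$. Since $K\cap X^-=\emptyset$, we have $K_j\subseteq V_j$, so the sets $K_j$ are pairwise disjoint.
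\end{proof}

\end{document}
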